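\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tmix}{T_{\textup{mix}}}
\let\epsilon=\varepsilon

\begin{document}

\title{The spectral gap of the switch Markov chain on monotone graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The switch chain of Diaconis, Graham and Holmes is a random walk on the perfect matchings of a bipartite graph. For monotone graphs with $n$ vertices on each side, Dyer, Jerrum and M\"uller bounded its mixing time by $O(n^7\log n)$. We prove that its spectral gap on these graphs is at least $1/(1000n^2)$. This is optimal apart from the constant, and gives mixing time $O(n^3\log n)$. We also obtain the conjectured mixing time, $O(n^2\log n)$, for all chain graphs and for monotone graphs of bounded degree.
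\end{abstract}

\section{Introduction}\label{sec:intro}

Permutation tests for truncated data require a random permutation in which each item is confined to an interval of positions. Equivalently, they require a random perfect matching in a bipartite graph of a special form. Diaconis, Graham and Holmes~\cite{DGH} suggested generating one by repeatedly exchanging the partners of two vertices, whenever the graph permits it. This is the \emph{switch chain}. They conjectured that it mixes in $O(n^2\log n)$ steps on \emph{monotone} graphs, where both ends of the intervals increase together.

Dyer, Jerrum and M\"uller~\cite{DJM} gave the first polynomial bound for this class. Using canonical paths, they proved that
\[ \tmix(\epsilon)\ <\ 8n^6\,(n\ln n+2\ln\epsilon^{-1}). \]
Dyer and M\"uller~\cite{DM} later extended rapid mixing to a class of nonbipartite graphs, but we know of no improvement to the bound for monotone graphs. More is known in subclasses. For \emph{chain graphs}, where the restrictions are one-sided, Hanlon~\cite{Hanlon} diagonalised the walk, Matthews~\cite{Matthews} bounded the mixing time by $O(n^3\log n)$, and Blumberg~\cite{BlCut} proved cutoff for certain graphs having two types of row. As noted in~\cite{DJM}, the conjecture remained open even for chain graphs. For maximum degree $\Delta$, Blumberg~\cite{BlThesis} obtained the bound $\Delta^{O(\Delta)}n^4$, which holds more generally for convex graphs. Without a degree bound, mixing can be exponentially slow in the slightly larger class of biconvex graphs~\cite{BlThesis,Matthews}.

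Here we determine the worst-case spectral gap on monotone graphs, up to a constant factor. It lies between $1/(1000n^2)$ and $4/n^2$. In consequence (Theorem~\ref{thm:main}), every monotone graph satisfies
\[ \tmix(\epsilon)\ \le\ 500n^2\,(n\ln n+2\ln\epsilon^{-1}). \]
This is still a factor $n$ above the conjecture, which we do not prove in full. We do prove it in two cases. Chain graphs have $\tmix(\epsilon)\le\lceil\frac14n^2\ln(n/\epsilon)\rceil$, which is asymptotically within a factor 2 of the worst case (Theorem~\ref{thm:chain}). Monotone graphs of maximum degree $\Delta$ have mixing time $O(n^2\log n\cdot\Delta\log\Delta)$ (Theorem~\ref{thm:degree}).

Our method is to expand the square of the Laplacian, as in the Bochner-type argument of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}, and to collect its terms by triples of rows, following Caputo~\cite{Caputo}. Fu, Qin and Wang~\cite{FQW} recently used Caputo's reduction for binary matrices with fixed margins. In our problem the inequality that this reduction needs is false for one type of triple, the \emph{ladder}, in which two switches exclude each other. Conflicts of this kind are handled by a least eigenvalue in the work of G\"obel et al.~\cite{GJM} on the hard-core model. We show that here they are dominated by the combinatorial Laplacian~\cite{Eckmann} on the edges of an auxiliary graph. That estimate leaves no uniform margin. We obtain a margin by comparing divergences in the auxiliary graph at neighbouring matchings. Vertex observables also play a part in the optimal relaxation bound of Chen, Chen and Zhang~\cite{CCZ} for the monomer-dimer model, although we use none of their results.

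For background on Markov chains, see~\cite{LP,SC}.

\subsection{Notation and definitions}\label{sec:notation}

We identify a bipartite graph $G$, having $n\ge2$ vertices on each side, with the set $E\subseteq[n]\times[n]$ of positions of the 1's in its biadjacency matrix. The graph is \emph{monotone} if the rows and columns can be ordered so that row $i$ has neighbourhood $[p_i,q_i]$, with $p_i$ and $q_i$ nondecreasing in $i$. We fix such an ordering. It is a \emph{chain graph} if we can take $p_i=1$ for all $i$. The one property of monotone graphs that we need is
\begin{equation}\label{eq:mono}
(i,c),(r,j)\in E,\quad i\le r,\quad j\le c\qquad\Longrightarrow\qquad[i,r]\times[j,c]\subseteq E .
\end{equation}
This follows at once from the definition. It is preserved by passing to a submatrix, by transposition, and by rotating the matrix through a half-turn.

Let $\Omega$ be the set of perfect matchings of $G$. We assume $|\Omega|\ge2$. The $n$ positions that make up $\pi\in\Omega$ will be called its \emph{rooks}. For rooks $z=(i,j)$ and $w=(r,c)$, we write $z<w$ if $i<r$ and $j<c$. Two incomparable rooks form an \emph{inversion}.

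The \emph{rook graph} $H_\pi$ has the rooks of $\pi$ as vertices, and has an edge $e=zw$ when $(i,c),(r,j)\in E$. \emph{Switching} $e$ replaces $z,w$ by $(i,c),(r,j)$, and gives a perfect matching $\pi^e$. By~\eqref{eq:mono}, every inversion is an edge of $H_\pi$. The other edges will be called \emph{rising}. A switch turns a rising edge into an inversion, and conversely.

Switching an inversion reduces the number of inversions. Thus we may \emph{sort} any set of rows, that is, rearrange the columns they use into increasing order, by a sequence of switches. In particular, $E$ contains the diagonal, and $\Omega$ is connected by switches.

\subsection{The switch chain}\label{sec:switch}

A step of the switch chain chooses two rows independently and uniformly. If they are distinct and their rooks are adjacent in $H_\pi$, it switches them. Otherwise it stays at $\pi$. The stationary distribution is uniform, and $\tmix(\epsilon)$ is the number of steps needed to come within variation distance $\epsilon$ of it from every starting state.

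We give $\mathbb{R}^\Omega$ the standard inner product. For a pair $p$ of rows, let $T_p$ be the involution of $\Omega$ that switches these rows if this is possible, and does nothing otherwise. Put $L_p=I-T_p$ and $L=\sum_pL_p$. Then $L$ is the Laplacian of the transition graph, its eigenvalues lie in $[0,n(n-1)]$, and the transition matrix is
\begin{equation}\label{eq:P}
P=I-\frac{2}{n^2}L .
\end{equation}
The \emph{spectral gap} is $2\lambda/n^2$, where $\lambda$ is the least nonzero eigenvalue of $L$.

Section~\ref{sec:triples} classifies the possible interactions among three rooks, and uses the classification to deal with chain graphs. Section~\ref{sec:analysis} proves the main result, and then refines it for graphs of small degree. Section~\ref{sec:conclusions} describes what remains open.

\section{Triples of rooks}\label{sec:triples}

\subsection{Monotone graphs}

The \emph{orbit} of three rooks of $\pi$ is the set of perfect matchings that agree with $\pi$ outside their rows. It corresponds to the set of perfect matchings of the $3\times3$ submatrix that they span.

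\begin{lemma}\label{lem:triples}
If the orbit has more than two elements then, up to transposition, the submatrix is one of
\[
\textup{ladder: }\begin{bmatrix}1&1&0\\1&1&1\\0&1&1\end{bmatrix},\qquad
\textup{corner: }\begin{bmatrix}1&1&1\\1&1&1\\0&1&1\end{bmatrix},\qquad
\textup{full: }\begin{bmatrix}1&1&1\\1&1&1\\1&1&1\end{bmatrix}.
\]
The transition graph on the orbit is then $K_{1,2}$, $K_{2,2}$ or $K_{3,3}$, respectively. Three rooks form a triangle of $H_\pi$ if and only if they are a full triple. If two rising edges share a rook and do not lie in a common triangle, they have the form $zw,wy$ with $z<w<y$.
\end{lemma}
\begin{proof}
The submatrix satisfies~\eqref{eq:mono} and contains its diagonal. If an entry next to the diagonal is 0, then~\eqref{eq:mono} shows that the first or last row or column has a single 1, leaving at most two matchings. Otherwise only the entries $(1,3)$ and $(3,1)$ can vanish.

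Write a matching as its sequence of columns. The ladder has the path $213,123,132$, and the corner has the cycle $123,213,312,132$. In the full case every even permutation is adjacent to every odd one. So three switches are available only in the full case. In the other two cases, $123$ is the only matching with two rising edges.
\end{proof}

We call $123$ the \emph{bottom} of the orbit. The last assertion of the lemma shows that the neighbours $z<w$ of a rook $w$ form a clique in $H_\pi$, and so do its neighbours $y>w$.

\subsection{Chain graphs}

The rows of a chain graph have nested neighbourhoods, so it has no ladder. This is enough for path coupling.

\begin{theorem}\label{thm:chain}
On a chain graph, the switch chain has $\tmix(\epsilon)\le\lceil\frac14n^2\ln(n/\epsilon)\rceil$.
\end{theorem}
\begin{proof}
Let $\pi,\sigma$ differ by a switch on the pair of rows $p$. Each pair of rows is proposed with probability $2/n^2$, and a repeated row with probability $1/n\ge2/n^2$. Couple a proposal of $p$ in either copy with a repeated row in the other. The copies then coalesce with probability $4/n^2$. Couple the remaining repeated rows together, and couple each pair disjoint from $p$ with itself. These proposals leave the copies adjacent.

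For each third row $r$, there remain the two pairs joining $r$ to a row of $p$. By Lemma~\ref{lem:triples}, the orbit on $p\cup\{r\}$ is $K_{1,1}$, $K_{2,2}$ or $K_{3,3}$. So the same number of these two proposals succeed at $\pi$ as at $\sigma$, and we couple successes with successes. The copies remain on opposite sides of a complete bipartite graph, and hence adjacent.

The expected distance after one step is therefore $1-4/n^2$. The transition graph has diameter at most $n$~\cite[\S2.1]{DJM}. By path coupling~\cite{BD}, the variation distance after $t$ steps is at most $n(1-4/n^2)^t$.
\end{proof}

The following simple example gives the lower bounds mentioned in the introduction.

\begin{lemma}\label{lem:lower}
For $n\ge3$, the chain graph with $q_i=\min\{i+1,n\}$ has spectral gap $4/n^2$, and $\tmix(1/4)\ge(\frac18-o(1))\,n^2\ln n$.
\end{lemma}
\begin{proof}
Taking the rows in order, row $i<n$ uses either column $i+1$ or the unique free column in $[i]$. So matchings correspond to the sets $S\subseteq[n-1]$ of rows making the first choice. An inversion consists of a row $i\in S$ and the next row outside $S$, and switching it removes $i$ from $S$. Thus the transition graph is the $(n-1)$-cube, and $\lambda=2$.

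Start at $S=\emptyset$, and represent $S$ by $n-1$ signs. After $t$ steps each sign has mean $(1-4/n^2)^t$, and each product of two has mean $(1-8/n^2)^t$. The covariances are nonpositive, so the sum of the signs has variance at most $n-1$. At stationarity this sum has mean 0 and variance $n-1$. Chebyshev's inequality now gives the bound.
\end{proof}

A disjoint union of 4-cycles also has a cube as its transition graph. Hence $\Omega(n^2\log n)$ steps can be necessary even when the maximum degree is 2.

\section{Analysis of the switch chain}\label{sec:analysis}

Let $G$ be monotone, and fix $f\in\mathbb{R}^\Omega$. For a rising edge $e$ of $H_\pi$, put $a_\pi(e)=|f(\pi^e)-f(\pi)|$. We write $\sum_{\pi,e}$ for a sum over all $\pi\in\Omega$ and all rising edges $e$ of $H_\pi$, and omit subscripts $\pi$ when they are clear. Such a sum counts each edge of the transition graph once, so
\[ \CE=\CE(f)=\langle f,Lf\rangle=\sum_{\pi,e}a(e)^2 . \]
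We will prove that $\|Lf\|^2\ge\CE/2000$.

For any edge $e$ of $H_\pi$, let $\kappa(e)$ be 2 plus the number of triangles containing $e$. Since triangles are full triples, $\kappa(e)$ is unchanged when $e$ itself is switched. For rising $e$, consider the rooks outside $e$ that are adjacent to exactly one end of $e$. Each of them forms a ladder or a corner triple with $e$. Let $\ell(e)$ and $h(e)$ be the numbers of these two kinds, and put
\[ D(e)=\kappa(e)+\ell(e)+h(e). \]
Thus $D(e)$ is the number of rooks equal or adjacent to an end of $e$. A switch disjoint from $e$ moves two rooks, and so changes $D(e)$ by at most~2. We will bound $a(e)^2$ in three different ways, according to which term dominates $D(e)$.

\subsection{Squaring the Laplacian}

A \emph{square} is a 4-cycle of the transition graph that is either the orbit of a corner triple, or is generated by two switches on disjoint pairs of rows. Let $\partial Q$ be the absolute value of the alternating sum of $f$ around the square $Q$. The values of $a$ on opposite sides of $Q$ differ by at most $\partial Q$.

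Corner orbits will be called \emph{local} squares. A square generated by two disjoint switches is also local if, at one of its four matchings, a rook moved by one switch is adjacent to a rook moved by the other. All other squares are \emph{remote}. Define
\begin{gather*}
\CS=\sum_{Q\text{ local}}(\partial Q)^2,\qquad \CR=\sum_{Q\text{ remote}}(\partial Q)^2,\\
\CH_\pi=\sum_{e\text{ rising}}\kappa(e)a(e)^2-2\sum_{\text{ladders }z<w<y}a(zw)\,a(wy),\qquad
\CH=\sum_\pi\CH_\pi,\qquad \Theta=\CH+2\CS .
\end{gather*}
These quantities are invariant under transposition and the half-turn.

\begin{lemma}\label{lem:bochner}
$\|Lf\|^2\ge\Theta+2\CR$.
\end{lemma}
\begin{proof}
For a set $U$ of three rows, let $L_U=\sum_{p\subset U}L_p$. Since $L_p^2=2L_p$,
\[ L^2=2L+\sum_U\,(L_U^2-2L_U)+\sum_{p\cap p'=\emptyset}L_pL_{p'}, \]
where the last sum is over ordered pairs. For disjoint $p,p'$, the involutions $T_p,T_{p'}$ commute, and $\langle f,L_pL_{p'}f\rangle$ is the sum of $(\partial Q)^2$ over the squares that they generate.

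We evaluate $\langle f,(L_U^2-2L_U)f\rangle$ one orbit at a time. Orbits with at most two elements contribute 0. A ladder orbit contributes $2bb'$, where $b,b'$ are the increments of $f$ from the bottom, and this is at least $-2a(zw)a(wy)$. On a corner orbit $Q$, the operator $L_U$ has eigenvalues $0,2,2,4$, and the contribution is $2(\partial Q)^2$. On a full orbit its distinct eigenvalues are $0,3,6$, so $L_U^2-2L_U\succeq L_U$ there. Hence a full orbit contributes at least the sum of $a^2$ over its nine transitions. Together with the term $2L$, the full orbits give each $a(e)^2$ the coefficient $\kappa(e)$.
\end{proof}

\subsection{Estimates at a single matching}

Regard $a_\pi$ as a flow along the rising edges of $H_\pi$, from the smaller rook to the larger. Its \emph{divergence} at the rook $z$ is
\[ \Phi_z(\pi)=\sum_{w>z}a_\pi(zw)-\sum_{w<z}a_\pi(wz), \]
where $w$ runs over neighbours of $z$. The next lemma shows, in particular, that $\CH\ge0$. Hence $\CH\le\Theta$ and $\CS\le\Theta/2$.

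\begin{lemma}\label{lem:hodge}
Write $e\sim e'$ if $e,e'$ are the two rising edges of a ladder in $H_\pi$. Then
\begin{gather}
\sum_\pi\sum_{z\in\pi}\Phi_z(\pi)^2\le\CH,\label{eq:div}\\
\sum_{\pi,e}\Big(a(e)-\frac1{\kappa(e)}\sum_{e'\sim e}a(e')\Big)^2\le\CH,\label{eq:res}\\
\sum_{Q}\Big(\frac{a(e)^2}{\kappa(m)}+\frac{a(m)^2}{\kappa(e)}\Big)\le8\CH.\label{eq:bottom}
\end{gather}
In~\eqref{eq:bottom}, $Q$ runs over corner orbits, and $e,m$ are the two rising edges at the bottom of $Q$.
\end{lemma}
\begin{proof}
Fix $\pi$, and define three symmetric matrices indexed by the rising edges of $H_\pi$. Let $K$ be diagonal, with entries $\kappa(e)$. Let $A$ and $B$ be the 0-1 matrices recording the pairs of rising edges that lie in a ladder and in a corner triple, respectively. Then $\CH_\pi=a^{\mathsf T}(K-A)a$.

Let $x$ be any real vector on the rising edges, extended by 0 on inversions. Direct every edge of $H_\pi$ towards its larger row, and list the rooks of each triangle in row order. We claim that
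\begin{equation}\label{eq:sos}
x^{\mathsf T}(K-A-B)x=\sum_z(\operatorname{div}_zx)^2+\sum_{\text{triangles }zwy}\big(x(zw)+x(wy)-x(zy)\big)^2 .
\end{equation}
On the right, $x(e)^2$ has coefficient $\kappa(e)$. For two edges of a triangle, the cross term from their common rook cancels the cross term from the triangle. Two incident rising edges that are not in a triangle form a directed path, by Lemma~\ref{lem:triples}, so their product has coefficient $-2$. This proves~\eqref{eq:sos}. Taking $x=a$, and noting that $a^{\mathsf T}Ba\ge0$, gives~\eqref{eq:div}.

Since $A$ and $B$ have nonnegative entries, both $|x^{\mathsf T}Ax|$ and $|x^{\mathsf T}(A+B)x|$ are at most $|x|^{\mathsf T}(A+B)|x|$. By~\eqref{eq:sos}, this is at most $x^{\mathsf T}Kx$. So, for $M=K-A$ and for $M=K-A-B$, we have $0\preceq M\preceq2K$, and therefore $MK^{-1}M\preceq2M$. In both cases
\[ \|K^{-1/2}Ma\|^2\le2a^{\mathsf T}Ma\le2\CH_\pi . \]
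The first case gives~\eqref{eq:res}, because $\kappa\ge2$. Subtracting the two vectors gives $\|K^{-1/2}Ba\|^2\le8\CH_\pi$. Discarding the nonnegative cross terms in this norm gives~\eqref{eq:bottom}.
\end{proof}

We can now deal with edges that lie in many corner triples.

\begin{lemma}\label{lem:corner}
$\displaystyle\sum_{\pi,e}\frac{h(e)}{D(e)}\,a(e)^2\le24\,\Theta$.
\end{lemma}
\begin{proof}
A rook counted by $h(e)$ is joined to one end of $e$ by an edge $m$. Every rook counted by $\kappa(m)$ is equal or adjacent to that end, so $\kappa(m)\le D(e)$. It is therefore enough to sum $a(e)^2/\kappa(m)$ over the four sides $e$ of every corner orbit $Q$.

The two sides at the bottom give the terms of~\eqref{eq:bottom}. For either of the other sides $e$, switching $m$ leads to the bottom and does not change $\kappa(m)$. The other side $\tilde e$ at the bottom is opposite to $e$. Hence $a(e)^2/\kappa(m)\le2a(\tilde e)^2/\kappa(m)+(\partial Q)^2$. The total is at most $24\CH+2\CS$.
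\end{proof}

\subsection{Ladders}

The form $\CH_\pi$ cannot bound $\sum_ea(e)^2$ uniformly by itself. When $H_\pi$ is a long path of ladders, a slowly varying flow has almost no divergence. However, if $z<w<y$ is a ladder, switching $wy$ removes the edge $zw$ and leaves the other edges at $z$ in place. So, unless $a(zw)$ is small or the flow on those edges changes, the divergence at $z$ cannot be small both before and after the switch. We must sum this observation over $w$ without losing a factor of the degree of $z$. To do so, we test $\Phi_z$ against a suitable function.

\begin{lemma}\label{lem:ladder}
$\displaystyle\sum_{\pi,e}\frac{\ell(e)}{D(e)}\,a(e)^2\le64\,\Theta$.
\end{lemma}
\begin{proof}
By the half-turn symmetry, it suffices to show that $V\le32\Theta$, where
\[ V=\sum_\pi\ \sum_{\text{ladders }z<w<y}\frac{a(zw)^2}{D(zw)} . \]

Fix $z=(i,j)\in E$, and let $\Omega_z$ be the set of matchings containing $z$. A row $r>i$ is \emph{near} if $(r,j)\in E$, and \emph{far} otherwise. A column $c>j$ is near if $(i,c)\in E$, and far otherwise. By~\eqref{eq:mono}, near rows precede far rows, and similarly for columns. Each rook larger than $z$ now has one of the types NN, NF, FN, FF, where the first letter refers to its row. Of these, precisely the NN rooks are adjacent to $z$.

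Ladders $z<w<y$ correspond to edges $wy$ with $w$ of type NN and $y$ of type FF. Switching such an edge produces rooks of types NF and FN. Conversely, an NF rook and an FN rook always form an inversion, and switching it produces a ladder. Call the directed transition $\pi\to\pi^{wy}$ a \emph{cut} for $z$, and associate with it the numbers
\[ a=a_\pi(zw),\qquad D=D_\pi(zw),\qquad J=a/D . \]
Sums over cuts below include a sum over $z$, so $V=\sum Ja=\sum J^2D$. We always have $D\ge3$. Also
\begin{equation}\label{eq:counts}
\text{$D_\pi(zw)$ is at least the number of NN rooks, and at least the number of choices of $y$ for $w$.}
\end{equation}

Across a cut, the rising edges at $z$ other than $zw$ are the same in both matchings. Thus
\[ \Phi_z(\pi)-\Phi_z(\pi^{wy})=a+\eta,\qquad |\eta|\le\sum_e\partial Q(e,wy), \]
where $e$ runs over these other edges, and $Q(e,wy)$ is the square generated by $e$ and $wy$. There are at most $D$ such edges, and the squares are local. A given square arises for at most four cuts: $\pi$ must be the matching at which both its sides are rising, and $z$ must be one of the four rooks involved. By the Cauchy--Schwarz inequality, $\sum\eta^2/D\le4\CS\le2\Theta$, and so $\sum J|\eta|\le\sqrt{2V\Theta}$.

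For $\sigma\in\Omega_z$, let $\chi_z(\sigma)$ be the sum of $J$ over the cuts for $z$ that leave $\sigma$, minus the sum over those that enter $\sigma$. Put $X=\sum_z\sum_{\sigma\in\Omega_z}\chi_z(\sigma)^2$. Summation by parts gives $\sum J(a+\eta)=\sum_z\sum_{\sigma\in\Omega_z}\Phi_z(\sigma)\chi_z(\sigma)$. Hence, by~\eqref{eq:div},
\begin{equation}\label{eq:V}
V\le\sqrt{\Theta X}+\sqrt{2V\Theta}.
\end{equation}

To bound $X$, expand $\chi_z(\sigma)^2$ as a sum over ordered pairs of cuts at $\sigma$. An entering cut and a leaving cut move rooks of different types, so they cannot share a rook. There are therefore three cases.

\medskip\noindent{\it Case I: both cuts leave $\sigma$, and they share a rook.}
We include here a leaving cut paired with itself. The contribution at $\sigma$ is at most $\sum_w(\sum_yJ)^2+\sum_y(\sum_wJ)^2$. In each inner sum we have $\sum1/D\le1$, by~\eqref{eq:counts}, and hence $(\sum J)^2\le\sum J^2D$. The total is at most $2V$.

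\medskip\noindent{\it Case II: both cuts enter $\sigma$, and they share a rook.}
Cuts paired with themselves contribute $\sum J^2\le V/3$. Now take two distinct cuts that share the FN rook $(r,c)$. Let their NF rooks be $(r_1,c_1)$ and $(r_2,c_2)$, with $r_1<r_2$. The cuts start from the matchings $\pi_1,\pi_2$ shown below, where we list only the rooks in these three rows. We compare both with a third matching $\pi_0$.
\[
\begin{array}{llll}
\pi_1:&(r_1,c)&(r_2,c_2)&(r,c_1)\\
\pi_2:&(r_1,c_1)&(r_2,c)&(r,c_2)\\
\pi_0:&(r_1,c)&(r_2,c_1)&(r,c_2)
\end{array}
\]
We have $\pi_0\in\Omega_z$, since it arises from $\pi_2$ by switching an inversion. Write $a_k,D_k,J_k$ for the numbers associated with the cut from $\pi_k$, for $k=1,2$.

In $\pi_0$, the rooks $z<(r_1,c)<(r_2,c_1)$ are at the bottom of a corner orbit $Q$, because $r_2$ is near and $c_1$ is far. Let $e$ be the edge joining the first two, let $m$ join the last two, and put $a_0=a_{\pi_0}(e)$. Then $\pi_2=\pi_0^m$, and the side of $Q$ opposite to $e$ carries the value $a_2$. So $a_2\le a_0+\partial Q$. The switch $e$ and the switch from $\pi_0$ to $\pi_1$ generate a square $Q'$, which is local because of the edge $m$. So $a_1\le a_0+\partial Q'$. It follows that
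\[ J_1J_2\le\frac{2a_0^2+(\partial Q)^2+(\partial Q')^2}{D_1D_2}. \]
Also $\kappa(m)\le D_{\pi_0}(e)\le D_1+2\le2D_1$.

The orbit $Q$ determines $z$, $\pi_0$ and $\pi_2$. The pair of cuts is then determined by the rook $(r,c_2)$, for which~\eqref{eq:counts} allows at most $D_2$ choices. A given square $Q'$ arises at most four times, since there are two choices for the direction $e$, and then two for $\pi_0$. Using~\eqref{eq:bottom}, we obtain
\[ \sum J_1J_2\ \le\ \sum_Q\Big(\frac{4a_0^2}{\kappa(m)}+\frac{(\partial Q)^2}{3}\Big)+\frac49\CS\ \le\ 32\CH+\CS\ \le\ 32\Theta . \]
By transposition, the same bound holds for cuts that share an NF rook. Allowing for both orders of each pair, the total for this case is at most $V/3+128\Theta$.

\medskip\noindent{\it Case III: the cuts move disjoint pairs of rooks.}
They generate a square, all four of whose sides are cuts. One of its matchings, $\pi$, contains two ladders $z<w<y$ and $z<w'<y'$. Let $a,D,J$ and $a',D',J'$ belong to the two cuts leaving $\pi$, and use tildes for the respective opposite sides. The four matchings of the square together contribute
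\[ 2\big(JJ'-J\tilde J'-\tilde JJ'+\tilde J\tilde J'\big)=2(J-\tilde J)(J'-\tilde J'). \]
Let $s=\partial Q(zw,w'y')$. This square is local, and does not depend on $y$. We have $|a-\tilde a|\le s$ and $|D-\tilde D|\le2$, and hence $\tilde D\ge D/2$, as $\tilde D\ge3$. Therefore
\[ |J-\tilde J|\le\frac{s+2a/D}{\tilde D}\le\frac2D\Big(s+\frac{2a}D\Big). \]
The same holds for the primed quantities. By the arithmetic-geometric mean inequality, the total for this case is at most
\[ \sum\frac4{DD'}\Big(s+\frac{2a}D\Big)^2\ \le\ 8\sum\frac{s^2}{DD'}+32\sum\frac{a^2}{D^3D'}, \]
where the sums are over $z$, $\pi$ and ordered pairs $(wy,w'y')$.

In the first sum on the right, summing over $y$ cancels the factor $1/D$, and $1/D'\le1/3$. Each square then occurs at most twice, so this sum is at most $2\CS/3$. In the second, \eqref{eq:counts} gives $\sum_{w',y'}1/D'\le D$, so the sum is at most $V/3$. The total is at most $3\Theta+32V/3$.

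\medskip
Adding the three cases gives $X\le13V+131\Theta$. If $\Theta=0$, then~\eqref{eq:V} gives $V=0$. Otherwise $v=V/\Theta$ satisfies $v\le\sqrt{13v+131}+\sqrt{2v}$. This fails at $v=32$, and the ratio of the right side to the left is decreasing. Hence $v<32$.
\end{proof}

\subsection{Spectral gap and mixing time}

It remains to consider edges that lie in few ladders, compared with their triangles. For these we use~\eqref{eq:res}.

\begin{lemma}\label{lem:coercive}
$\CE\le2000\,\Theta$.
\end{lemma}
\begin{proof}
Call a rising edge \emph{light} if $\ell(e)\le\kappa(e)/16$. Every other rising edge has $D(e)\le17(\ell(e)+h(e))$. By Lemmas~\ref{lem:corner} and~\ref{lem:ladder}, those edges contribute at most $17\cdot88\,\Theta=1496\,\Theta$ to $\CE$.

For a light edge, the Cauchy--Schwarz inequality gives
\[ \Big(\frac1{\kappa(e)}\sum_{e'\sim e}a(e')\Big)^2\le\frac1{16\,\kappa(e)}\sum_{e'\sim e}a(e')^2 . \]
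Fix $e'=wy$, with $w<y$. The edges $e\sim e'$ that meet $w$ have the form $zw$ with $z<w$. These rooks $z$ form a clique, so each such $\kappa(e)$ exceeds their number. The same applies at $y$, and so $\sum_{e\sim e'}1/\kappa(e)\le2$. Thus the displayed expression, summed over all matchings and light edges, is at most $\CE/8$. By~\eqref{eq:res}, the light edges contribute at most $\CE/4+2\CH$ to $\CE$. Hence $\frac34\CE\le1498\,\Theta$.
\end{proof}

Combining Lemmas~\ref{lem:bochner} and~\ref{lem:coercive}, we have shown that every $f\in\mathbb{R}^\Omega$ satisfies
\begin{equation}\label{eq:key}
\|Lf\|^2\ \ge\ \frac{\CE}{2000}+2\CR .
\end{equation}

\begin{theorem}\label{thm:main}
On every monotone graph with $n$ vertices on each side, the switch chain has spectral gap at least $1/(1000n^2)$, and
\[ \tmix(\epsilon)\le500n^2\,(n\ln n+2\ln\epsilon^{-1}). \]
In particular, its mixing time is $O(n^3\log n)$. The bound on the gap is best possible up to a constant factor.
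\end{theorem}
\begin{proof}
Applying~\eqref{eq:key} to an eigenvector of $L$ with eigenvalue $\lambda$ gives $\lambda\ge1/2000$. By~\eqref{eq:P}, the eigenvalues of $P$ other than 1 lie between $-1+2/n$ and $1-1/(1000n^2)$. The variation distance after $t$ steps is therefore at most $\frac12|\Omega|^{1/2}\exp(-t/(1000n^2))$, and $|\Omega|\le n^n$. The last assertion follows from Lemma~\ref{lem:lower}.
\end{proof}

\subsection{Graphs of small degree}\label{sec:degree}

So far we have not used the term $\CR$ in~\eqref{eq:key}. It contains Dirichlet forms of the differences of $f$ on smaller monotone graphs, and so permits an induction. Induction on differences under pinning also appears in the log-Sobolev criterion of Miao and Yin~\cite{MY} for downward-closed set systems. We combine it with the extremal function method of Rothaus~\cite{Rothaus}.

Suppose that all degrees in $G$ are at most $\Delta\ge2$, and put $\Lambda=7\Delta\ln\Delta$. Since neighbourhoods are intervals and $E$ contains the diagonal, $|i-j|<\Delta$ for all $(i,j)\in E$. Also, the rows of adjacent rooks are less than $\Delta$ apart, since they have a common neighbour in $G$.

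\begin{lemma}\label{lem:marginal}
Let $\sigma\in\Omega$, and let $W$ be an interval of at most $3\Delta$ rows. At least $e^{-\Lambda}|\Omega|$ perfect matchings agree with $\sigma$ on $W$.
\end{lemma}
\begin{proof}
Say that a matching \emph{splits} at $t$ if it matches the rows up to $t$ to the columns up to $t$. Rows up to $t-\Delta$ always use columns up to $t$, and rows beyond $t+\Delta$ never do. So sorting the rows in $(t-\Delta,t+\Delta]\cap[n]$ makes any matching split at $t$.

Let $W=[u,v]$. Given $\pi\in\Omega$, sort the $2\Delta$ rows immediately before $W$, and separately the $2\Delta$ rows immediately after $W$, or as many of them as exist. Do the same to $\sigma$. Both results split at $s=u-\Delta-1$ and at $t=v+\Delta$. Take the rows in $(s,t]$ from the second, and all other rows from the first. We obtain a perfect matching that agrees with $\sigma$ on $W$, and agrees with $\pi$ outside a fixed set of at most $7\Delta$ rows. This map on $\Omega$ is at most $\Delta^{7\Delta}$-to-one.
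\end{proof}

For $g\ge0$ on a finite set, let $\bar g$ be its average, and let $\Ent(g)=\sum g\ln(g/\bar g)$. Let $\alpha$ be the largest number such that $\alpha\Ent(f^2)\le\CE(f)$ for all $f\in\mathbb{R}^\Omega$. We need two standard facts, which we state in our normalisation.
\begin{enumerate}
\item[(F1)] Either $\alpha=\lambda/2$, or there is a positive nonconstant $f$ with $\overline{f^2}=1$ and $Lf=\alpha f\ln f^2$ \cite[Thm.~2.2.3]{SC}.
\item[(F2)] Let $|\Omega|\ge3$, $c>0$ and $s\ge(4\alpha)^{-1}\ln\ln|\Omega|+c/\lambda$. Then the density of each row of $e^{-sL}$ is within $e^{1-c}$ of 1, in the $L^2$ norm of the uniform distribution \cite[Thm.~3.7]{DSC}.
\end{enumerate}

\begin{lemma}\label{lem:lsi}
$\alpha\ge1/\big(2000(\Lambda+2)\big)$.
\end{lemma}
\begin{proof}
For fixed $\Delta$, take a counterexample with $n$ least. Then $\alpha<\lambda/2$, so there is a function $f$ as in (F1). For a rising edge $e$ of $H_\pi$, put $g_\pi(e)=\max\{f(\pi),f(\pi^e)\}^2$. The function $x\ln x^2$ has increasing derivative $\ln x^2+2$, so
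\begin{equation}\label{eq:upper}
\|Lf\|^2=\alpha\langle Lf,f\ln f^2\rangle\le\alpha\sum_{\pi,e}a(e)^2\big(\ln g(e)+2\big).
\end{equation}

Let $W_e$ be the set of rows at distance less than $\Delta$ from a row of $e$. This is an interval of at most $3\Delta$ rows. Partition the pairs $(\pi,e)$ into classes, according to the two positions forming $e$ and the restriction of $\pi$ to $W_e$. A class $C$ may be identified with the set of perfect matchings of a smaller monotone graph, with degrees at most $\Delta$. We regard $a$ and $g$ as functions on $C$, and write $\CE_C$ and $\Ent_C$ for the corresponding forms.

A switch within $C$ generates a remote square $Q$ with $e$, and changes $a$ by at most $\partial Q$. Each remote square arises at most twice in this way. By the minimality of $n$,
\[ 2\CR\ \ge\ \sum_C\CE_C(a)\ \ge\ \alpha\sum_C\Ent_C(a^2), \]
where classes with one element contribute zero. The log-sum inequality shows that $\Ent_C(a^2)$ is at least the sum of $a^2\ln(g/\bar g)$ over $C$. For $(\pi,e)\in C$, the matchings $\pi$ and $\pi^e$ are all distinct. So the sum of $g$ over $C$ is at most $\|f\|^2=|\Omega|$, and Lemma~\ref{lem:marginal} gives $\ln\bar g\le\Lambda$. Now~\eqref{eq:key} implies
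\[ \|Lf\|^2\ge\frac{\CE}{2000}+\alpha\sum_{\pi,e}a(e)^2\big(\ln g(e)-\Lambda\big). \]
Since $\CE>0$, comparison with~\eqref{eq:upper} gives $\alpha(\Lambda+2)\ge1/2000$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:degree}
On every monotone graph with degrees at most $\Delta\ge2$, the switch chain has
\[ \tmix(\epsilon)=O\big(n^2(\Delta\log\Delta\,\log n+\log\epsilon^{-1})\big), \]
with an absolute implied constant. For fixed $\Delta$, the worst-case mixing time has order exactly $n^2\log n$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} and its proof cover the case $|\Omega|=2$. Each eigenvalue $\xi$ of $L$ satisfies
\[ |1-2\xi/n^2|^t\le\max\{e^{-2t\xi/n^2},\,e^{-2t/n}\}. \]
Expanding in eigenvectors, the $L^2$ distance from uniformity of a row of $P^t$ is at most that of the same row of $e^{-2tL/n^2}$, plus $|\Omega|^{1/2}e^{-2t/n}$. We have $|\Omega|\le n^n$ and $\lambda\ge1/2000$. So, by (F2) and Lemma~\ref{lem:lsi}, both terms are at most $\epsilon$ within the stated time. The lower bound was noted after Lemma~\ref{lem:lower}.
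\end{proof}

\section{Conclusions}\label{sec:conclusions}

The worst-case relaxation time of the switch chain on monotone graphs has order $n^2$, as the conjecture of Diaconis, Graham and Holmes suggests. The conjecture itself holds for chain graphs and for bounded degree, and it holds up to polylogarithmic factors when the degree is polylogarithmic. For general monotone graphs, the worst-case mixing time lies between the orders $n^2\log n$ and $n^3\log n$.

The factor $\Delta$ in Theorem~\ref{thm:degree} is the price of fixing every row near a switch. Replacing $\Lambda$ by $O(\log\Delta)$ in Lemma~\ref{lem:lsi} would give $O(n^2\log^2n)$ for all monotone graphs. No further improvement of that lemma is possible. To see this, let row 1 have neighbourhood $[1,2]$, row 2 have $[1,n]$, and every other row have $[2,n]$. The matchings that contain $(2,1)$ form a fraction $1/n$ of $\Omega$, and each has exactly one switch leaving this set. The indicator of the set shows that $\alpha\le1/\ln n$. So the full conjecture cannot be obtained from (F2), and a modified log-Sobolev inequality may be the more suitable target.

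\end{document}
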